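\documentclass[prx,aps,twocolumn,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Thermalization rates in a dipolar quantum Newton's cradle at arbitrary contact coupling and momentum transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thermalization rate of the dipolar quantum Newton's cradle was originally described by a scaling estimate, quadratic in the contact and dipolar interactions. Later microscopic theories assume small momentum transfer. We obtain golden-rule results that need neither this assumption nor an expansion in the contact coupling $c$. At any density, we prove that the energy-conserving matrix elements of a pair potential between Lieb-Liniger eigenstates reduce to those of a single three-body operator, the contact density times the force on it. For a nondegenerate gas, this gives the intratube and intertube collision kernels in closed form. We show that a decaying pair potential of nonzero range breaks integrability at first order for every $0<c<\infty$. The dipolar rate grows as $c^2$ at weak coupling and falls as $c^{-2}$ at strong coupling, and we calculate both coefficients at low temperature. We also bound the deviation from exponential decay at all times. Finally, at the experimental parameters, intertube collisions relax the kurtosis at less than $0.08$~s$^{-1}$, well below the thermalization rates that have been attributed to them.
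\end{abstract}

\maketitle

\section{Introduction}

Two equal masses colliding on a line can only keep or exchange their momenta. In an integrable gas the same is true of any number of particles, which is why the first quantum Newton's cradle did not thermalize~\cite{Kinoshita}. A weak perturbation allows diffractive collisions, in which three momenta change at once. Relaxation then takes place in two steps, the second at a rate set by Fermi's golden rule~\cite{Mallayya,Friedman,Durnin}. Calculating that rate is difficult because it requires matrix elements between strongly correlated states.

Tang \textit{et al.} observed both steps in an array of tubes of magnetic dysprosium atoms~\cite{Tang}. They found a nearly exponential second step and compared its rate with the estimate $\gamma'^2U_\text{total}^2/E_\text{c}$. Here $\gamma'$ measures the contact interaction, $U_\text{total}$ is a root-mean-square dipole-dipole interaction (DDI), and $E_\text{c}$ is the collision energy. The process they proposed is a contact collision in one tube accompanied by a dipolar interaction with an atom in another.

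Panfil, Gopalakrishnan, and Konik constructed a collision integral for this process~\cite{PGK,Lebek}. The most complete theory so far, by Biagetti \textit{et al.}, derives a generalized Landau equation and reports agreement with the measured rates~\cite{Biagetti}. These theories hold at any density, but they are evaluated for a potential whose range is the largest length in the problem, so that the momentum transfer is small. The intratube DDI varies on the scale of the tube radius and does not meet this condition. Large transfers have been treated in other settings: weakly interacting fermions~\cite{Lunde,Matveev}, mixtures with slightly unequal contact couplings~\cite{Lamacraft}, and the three-body contact force generated by transverse motion~\cite{Mazets,TPG,Petrov}. An effective range is also known to violate the Yang-Baxter equation~\cite{Kristensen}.

Here we remove the restriction on momentum transfer while keeping the contact interaction exact. Our two central results are Eq.~\eqref{identity}, an identity valid for any number of atoms, and Eq.~\eqref{gintra}, the three-body diffraction amplitude for an arbitrary weak pair potential. To our knowledge, both are new. From them we obtain the rates in Eqs.~\eqref{weak}, \eqref{strong}, and~\eqref{inter}, which replace the scaling estimate.

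The identity and the amplitudes are exact statements about matrix elements. The rates also assume the golden-rule kinetic equation, which we use at leading order in the density. They therefore apply to a nondegenerate gas, such as the one that the cradle thermalizes to.

\section{Dipolar Lieb-Liniger tubes}

\subsection{Hamiltonian}

We set $\hbar=m=k_B=1$ and write $H=H_0+W$, with
\begin{align}
H_0&=\frac12\sum_j p_j^2+c\sideset{}{'}\sum_{a<b}\delta(x_a-x_b),\nonumber\\
W&=\sum_{j<l}U_{jl}(x_j-x_l).
\end{align}
The primed sum runs over pairs in the same tube. Each tube is a Lieb-Liniger gas~\cite{LL} of density $n$, with $c>0$ and $\gamma=c/n$. The potential $U_{jl}(x)=U_{lj}(-x)$ is an even function $U(x)$ within a tube and a function $U_{\mathbf b}(x)$ between tubes separated by $\mathbf b$. These functions are smooth, except that $U$ may have a cusp at the origin. They and their first derivatives are integrable.

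For dipoles of moment $\mu$ at an angle $\theta$ to the tubes, we define
\be
r_d=\frac{m\mu_0\mu^2}{4\pi\hbar^2},\qquad D=r_d(1-3\cos^2\theta).
\ee
The intratube DDI~\cite{Sinha} can then be written as
\be\label{Uintra}
U(x)=\frac{D}{2l_\perp^3}\int_0^\infty ds\,s^2e^{-s^2/2-s|x|/l_\perp},
\ee
where $l_\perp$ is the transverse oscillator length. It approaches $D/|x|^3$ at large distance. A contact term only shifts $c$, so we take $c$ to be the total zero-momentum coupling, $c=(2a_\text{3D}+D/3)/l_\perp^2$.

\subsection{Integrability-breaking matrix elements}

Consider two Bethe eigenstates of $H_0$ on a ring, with rapidities $k_j$ and $k_j'$. Let $\delta E$ be their energy difference and $\delta Q_3=\sum_j(k_j'^3-k_j^3)$, where the sum covers all tubes. We prove in Appendix~\ref{app:identity} that
\be\label{identity}
\delta Q_3\av{k'|W|k}-\delta E\av{k'|\mathcal B|k}=-3ic\av{k'|\mathcal O|k},
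\ee
where $\mathcal B=3\sum_{j<l}U_{jl}(p_j+p_l)$ and
\be
\mathcal O=\sideset{}{'}\sum_{a<b}\delta(x_a-x_b)\sum_{j\ne a,b}U'_{aj}(x_a-x_j).
\ee
There is no restriction on the number of atoms or tubes, the coupling, or the range of the potential. Every transition with $\delta Q_3\neq0$ therefore has the golden-rule rate
\be
18\pi c^2\,\frac{|\av{k'|\mathcal O|k}|^2}{(\delta Q_3)^2}\,\delta(E'-E).
\ee

This makes the physical picture of Ref.~\cite{Tang} exact: two atoms touch while a third acts on them. It also shows that what matters is the \textit{force} $U'$, whereas $U_\text{total}$ is built from the potential. The combination $Q_3+\mathcal B$ is borrowed from Calogero's construction of integrable pair potentials~\cite{Calogero}. A related balance law for a classical nonlinear Schr\"odinger field appears in Ref.~\cite{Takada}.

\subsection{Kinetic equation and relaxation rate}

For $n\ll\sqrt T$, with $T$ the temperature, the rapidity distribution $f(k)$ coincides at leading order with the momentum distribution. We take it to be the same in all tubes. Binary collisions then have no effect, and triple collisions control the evolution.

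In the center-of-mass frame, the three rapidities are
\be\label{circle}
k_j=R\cos(\phi+4\pi j/3),\qquad E=3R^2/4.
\ee
A collision changes only $\phi$. We define
\be
q_{ij}=k'_j-k_i,\qquad \Delta=k_1'k_2'k_3'-k_1k_2k_3=\delta Q_3/3.
\ee
The cubic polynomials with roots $k_i$ and $k'_j$ differ by the constant $\Delta$, so $\prod_iq_{ij}=\Delta$ for each $j$.

For a function $h(k)$, let $\delta h=\sum_j[h(k'_j)-h(k_j)]$. The kinetic equation is
\be\label{kinetic}
\frac{d}{dt}\int\! dk\,hf=\frac{1}{2\sqrt3}\int\! d^3k\!\int_0^{2\pi}\!\frac{d\phi'}{2\pi}\,w\,(\Pi-\Pi')\,\delta h,
\ee
where $\int f\,dk=n$, $\Pi=\prod_jf(k_j)$, and $\Pi'=\prod_jf(k'_j)$. The kernel is $w=g^2+\sum_{\mathbf b}|g_{\mathbf b}|^2$, with the amplitudes $g$ and $g_{\mathbf b}$ given in the next section. Appendix~\ref{app:kinetic} fixes their normalization.

The kurtosis is the lowest moment that distinguishes a symmetric cradle distribution from a Gaussian. Let $C(t)$ be its normalized relaxation function in linear response, and let $\Gamma=-\dot C(0)$. Equation~\eqref{kinetic} gives
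\be\label{Gamma}
\Gamma=\frac{n^2\av{w\Delta^2}}{\sqrt3\,T^3}=\frac{8\sqrt3}{27}\,n^2\av{w}_\Delta .
\ee
Here $\av{\cdots}$ is an average over Maxwellian $k_j$ and uniform $\phi'$, and $\av{\cdots}_\Delta$ is the same average weighted by $\Delta^2$. The rate is a sum of intratube and intertube parts. Guo has used the same diagnostic for a resonant Fermi gas~\cite{Guo}.

\section{Three-body collisions}

\subsection{Intratube amplitude}

For three atoms in one tube, Eq.~\eqref{identity} reduces the amplitude to a one-dimensional integral; see Appendix~\ref{app:amp}. The result is
\be\label{gintra}
g=\N\N'\Big[g_3-\frac{2c}{3\Delta}\,\text{Re}\sum_{i,j=1}^3\alpha_i\alpha_j'^*\,q_{ij}F(q_{ij})\Big],
\ee
where $F(q)=\int_0^\infty U(r)e^{iqr}dr$ and
\begin{align}
\alpha_i&=\prod_{l\ne i}\Big(1+\frac{ic}{k_i-k_l}\Big),\nonumber\\
\N&=\prod_{i<l}\frac{|k_i-k_l|}{\sqrt{(k_i-k_l)^2+c^2}}.
\end{align}
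Primes refer to the final state. Equation~\eqref{gintra} holds to first order in $U$ and to all orders in $c$ and in the momentum transfers.

We have included a three-body contact term $g_3\delta(x_1-x_2)\delta(x_2-x_3)$, which interferes with the DDI. Virtual transverse excitations generate such a term. For momenta small compared with $1/l_\perp$, and to second order in $a_\text{3D}/l_\perp$ and $r_d/l_\perp$,
\be\label{g3}
g_3=-3c^2l_\perp^2\ln\tfrac43-\tfrac32\big(4\ln\tfrac43-1\big)\frac{r_d^2\sin^4\theta}{l_\perp^2}.
\ee
The first term is known from Ref.~\cite{Mazets}, and the attraction caused by tilting the dipoles from Ref.~\cite{Petrov}. Appendix~\ref{app:transverse} derives both in our conventions.

One might hope to choose $U$ so that the nine terms in Eq.~\eqref{gintra} cancel. We show in Appendix~\ref{app:amp} that this is impossible: $\Gamma>0$ for every $U\neq0$ in our class, every $0<c<\infty$, and every $g_3$. For the DDI with $D\ne0$, the amplitude is nonzero almost everywhere. The only collision invariants are then $1$, $k$, and $k^2$, and $C(t)\to0$ even in a single tube.

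\subsection{Intertube amplitude}

Let atoms 1 and 2 share a tube, with atom 3 in another. Writing $p=k_1-k_2$, $q=k_3'-k_3$, and $\tilde U_{\mathbf b}(q)=\int U_{\mathbf b}(x)e^{iqx}dx$, we find
\be\label{ginter}
g_{\mathbf b}=-\frac{c\,q\tilde U_{\mathbf b}(q)}{\Delta}\,\frac{|pp'|}{\sqrt{(p^2+c^2)(p'^2+c^2)}}.
\ee
This amplitude can also be obtained from the known two-particle density form factor~\cite{Slavnov}. Its pole at $\Delta=0$ is harmless in Eq.~\eqref{kinetic}, because $\Pi-\Pi'$ and $\delta h$ both vanish there.

\section{Thermalization rates}

Equations~\eqref{Gamma}, \eqref{gintra}, and~\eqref{ginter} give $\Gamma$ at any coupling as an explicit triple integral. We now evaluate its limits and bound it.

\subsection{Intratube rate}

At low energy, the intratube amplitude depends on the DDI only through its tail and a logarithmic cutoff. The averages can then be done analytically; see Appendix~\ref{app:intra}. At weak coupling,
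\begin{align}\label{weak}
\Gamma_\text{intra}=\frac{8\sqrt3}{27}n^2\Big\{&\Big[g_3+\frac32cD\ln\frac{T_*}{T}\Big]^2\nonumber\\
&+0.640\,c^2D^2\Big\},
\end{align}
where $T_*=6e^{-11/2}/l_\perp^2$. This holds for $c^2\ll T\ll T_*$ and $|D|T\ll c$. The dipolar tail alone thus gives a rate proportional to $\gamma^2D^2$, as anticipated in Ref.~\cite{Tang}. However, its dependence on energy is only logarithmic.

Because $g_3<0$, the square bracket vanishes at an angle above the magic angle once the logarithm is large enough. There the rate is only $0.28/\ln^2(T_*/T)$ times the rate due to $g_3$ alone. The dipolar tail can therefore be used to \textit{slow} thermalization in a tube.

At strong coupling, $T\ll c^2\ll l_\perp^{-2}$, we find instead
\be\label{strong}
\Gamma_\text{intra}=0.536\,\frac{D^2T^2}{\gamma^2}.
\ee
Both $l_\perp$ and $g_3$ have dropped out. The contribution of $g_3$ is suppressed by $(T/c^2)^6$~\cite{Mazets}, so the tail dominates at low temperature. In this regime, stronger contact interactions give slower thermalization.

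\subsection{Near-exponential decay}

An initial slope need not characterize the later decay~\cite{PGK,Guo}. We show in Appendix~\ref{app:kinetic} that, for all $t\geq0$,
\be\label{expbound}
0\le C(t)-e^{-\Gamma t}\le\frac{27}{8}\Big[\frac{\av{w^2}_\Delta}{\av{w}_\Delta^2}-1\Big].
\ee
The lower bound is Jensen's inequality, as noted in Ref.~\cite{Guo}, and holds for every channel. The upper bound is useful when intertube collisions are negligible.

In the regime of Eq.~\eqref{weak}, let $\bar g$ denote the square bracket there. For $|cD|\ll|\bar g|$, the right side of Eq.~\eqref{expbound} is $8.6\,(cD/\bar g)^2$ to leading order. The decay thus approaches a single exponential, uniformly in time, as $\theta$ approaches the magic angle or as the logarithm grows. The bound is on the absolute error and does not exclude a weak slow tail.

\subsection{Intertube rate}

With $S(q)=\sum_{\mathbf b}|\tilde U_{\mathbf b}(q)|^2$, the intertube rate is
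\be\label{inter}
\Gamma_\text{inter}=\frac{n^2c^2}{4\pi^{3/2}T^{7/2}}\int_{-\infty}^\infty dq\,q^2S(q)\Lambda(q),
\ee
where, as shown in Appendix~\ref{app:inter},
\begin{align}\label{Lambda}
\Lambda(q)={}&\int\frac{dp\,dp'}{\sqrt{12\pi T}\,|q|}\,\frac{p^2p'^2}{(p^2+c^2)(p'^2+c^2)}\\
&\times\exp\Big[-\frac{p^2+p'^2}{8T}-\frac{(p^2-p'^2)^2}{48Tq^2}-\frac{3q^2}{16T}\Big].\nonumber
\end{align}
At fixed $n$, $T$, and $U_{\mathbf b}$, the ratio $\Gamma_\text{inter}/c^2$ strictly decreases with $c$, while $c^2\Gamma_\text{inter}$ increases to a finite limit. This rate therefore also crosses over from $\gamma^2$ to $\gamma^{-2}$. Moreover,
\be\label{K0}
\Lambda(q)\le e^{-z}K_0(z),\qquad z=\frac{3q^2}{32T},
\ee
with equality as $c\to0$. Here $K_\nu$ is a modified Bessel function.

These formulas test the small-transfer approximation of Refs.~\cite{PGK,Biagetti}. Taking $q\to0$ at fixed $c$ turns the Gaussian in $p^2-p'^2$ into a delta function and gives
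\be
\Lambda\to2\int dp\,\frac{|p|^3e^{-p^2/4T}}{(p^2+c^2)^2}=2\ln\frac{T}{c^2}+O(1),
\ee
where the last form holds for $c^2\ll T$. In that regime the approximation requires $\sqrt{24T}\,|q|\ll c^2$, which is much more restrictive than $|q|\ll\sqrt T$. By Eq.~\eqref{K0}, the exact $\Lambda$ is at most $\ln(T/q^2)+O(1)$ for $q^2\ll T$. For a given potential, the approximation therefore overestimates the rate by an unbounded factor as $c\to0$, and by at least a factor of two as $T\to\infty$.

\subsection{Implications for the experiment}

For a square array of thin tubes with spacing $a$, Appendix~\ref{app:inter} gives the bound
\be\label{bound}
\Gamma_\text{inter}<\frac{25}{\sqrt3}\,\frac{n^2c^2r_d^2}{a^6T^3}
\ee
at every angle and coupling. The parameters of Ref.~\cite{Tang} correspond to $n=0.8~\mu$m$^{-1}$, $a=371$~nm, $l_\perp=57.3$~nm, $r_d=20.5$~nm, $c<6.7~\mu$m$^{-1}$, and $\hbar/m=392~\mu$m$^2$/s. The kick energy of $h\times4.5$~kHz per atom sets $T\simeq72~\mu$m$^{-2}$, so $n/\sqrt T\simeq0.1$. We obtain
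\be
\Gamma_\text{inter}<0.08~\text{s}^{-1}.
\ee
Averaging over oscillations in a harmonic trap replaces $n^2$ by $3/8$ of its mean over the atoms; see Appendix~\ref{app:kinetic}.

The rates measured at large $\theta$ are well above the $0.25$~s$^{-1}$ attributed to spontaneous emission~\cite{Tang}. By Eq.~\eqref{expbound}, intertube collisions alone would remove at most about a fifth of a small kurtosis during the longest observation time, 2.8~s. The measured quantity is a fit residual that also responds to sharper features, which can relax faster. Our bound therefore need not conflict with Ref.~\cite{Biagetti}. It does show that, in the dilute theory, this channel cannot complete the approach to a Gaussian on the experimental timescale.

Virtual transverse excitations are a candidate for the missing relaxation. Using $w=g_3^2$ in Eq.~\eqref{Gamma} gives $0.7$~s$^{-1}$ at the magic angle and $3$~s$^{-1}$ at $90^\circ$. These are only order-of-magnitude estimates, because the experiment has $Tl_\perp^2\simeq0.24$ and lies outside the low-energy regime. Diffusion in the trap also contributes~\cite{Bastianello}. We do not claim a quantitative fit to the data.

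\section{Conclusions}

We have shown that a pair potential breaks the integrability of Lieb-Liniger tubes through one three-body operator, at any density. For a nondegenerate gas, this determines the collision kernel for all contact couplings and momentum transfers. The $\gamma^2$ law proposed for the dipolar cradle is the weak-coupling limit of a nonmonotonic function. The small-transfer theory is a second limit, with a narrow range of validity in a hot gas.

Two predictions could be tested in colder or more tightly confined gases: the $\gamma^{-2}$ law, and the suppression of thermalization above the magic angle. A full description of the existing data will require the energy dependence of the transverse process and the nonlinear evolution in the trap. For degenerate gases, the remaining task is to evaluate the matrix elements of $\mathcal O$.

\appendix

\section{Proof of the matrix-element identity}\label{app:identity}

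The planes $x_a=x_b$ for atoms in the same tube divide configuration space into cells. In each cell, $\varrho=\psi_{k'}^*\psi_k$ is a finite sum of terms proportional to $\exp[-i\sum_s(v_s-u_s)x_s]$, where $u$ and $v$ are permutations of $k$ and $k'$. Set $d_s=v_s-u_s$ and $m_s=(u_s+v_s)/2$. Let $[P]$ denote this sum with a factor $P(u,v)$ inserted in each term. Then $[d_sP]=i\partial_s[P]$, and in every term
\be
\delta E=\sum_sd_sm_s,\qquad\delta Q_3=\sum_sd_s\big(3m_s^2+\tfrac14d_s^2\big).
\ee

Since $\mathcal B$ is symmetric, its matrix element is $3\int\sum_{j<l}U_{jl}[m_j+m_l]$. The integrand on the left of Eq.~\eqref{identity} is then $i\sum_s\partial_sJ_s$, where
\begin{align}\label{current}
J_s={}&3W[m_s^2]-3\sum_{j<l}U_{jl}[m_s(m_j+m_l)]\nonumber\\
&-\tfrac14\big(W\varrho_{ss}-W_s\varrho_s+W_{ss}\varrho\big).
\end{align}
Subscripts on $W$ and $\varrho$ denote derivatives. To check this, note that derivatives of the potentials in the first line give $\pm3\sum_{j<l}U'_{jl}[m_j^2-m_l^2]$, which cancel. The divergence of the second line is $-\frac14W\sum_s\varrho_{sss}$, because $\sum_sW_{sss}=0$ for pair potentials.

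Only boundary terms remain. Put $r=x_b-x_a$ and $X=(x_a+x_b)/2$. The face $r=0^+$ contributes the integral of $-i(J_b-J_a)$ over $X$ and the other coordinates. On this face, both wave functions obey $(\partial_b-\partial_a)\psi=c\psi$, and this condition can be differentiated along the face. If $P$ is a polynomial in $m_a+m_b$ and the other $m_s$, it follows that
\be
i[(u_b-u_a)P]=c[P]=-i[(v_b-v_a)P].
\ee
Hence $[(m_b-m_a)P]=0$. Because $U_{aj}=U_{bj}$ on the face, the contribution of the first line of Eq.~\eqref{current} has this form and vanishes.

The second line gives
\be
J_a-J_b=\tfrac14\big(2W\varrho_{Xr}-W_X\varrho_r-W_r\varrho_X+2W_{Xr}\varrho\big).
\ee
On the face, $\varrho_r=c\varrho$, and $W_r=U'(0^+)$ is constant. Both $W$ and $\varrho$ are continuous, piecewise smooth, and periodic in $X$. We may therefore integrate by parts around the whole ring, which leaves $-\frac34cW_X\varrho$. Finally, $W_X=2\sum_{j\neq a,b}U'_{aj}$, and each plane has two faces. The total is $-3ic\av{k'|\mathcal O|k}$, as claimed.

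\section{Three-body amplitudes}\label{app:amp}

\subsection{Evaluation}

On a large ring of length $L$, write $\av{k'|W|k}=M/L^2$ for three-atom states of equal momentum. If $\Delta\neq0$, the states share no rapidity. The integral over a distant atom then oscillates, so the matrix element of $\mathcal B$ is also $O(L^{-2})$. On the energy shell, Eq.~\eqref{identity} becomes $M=-(ic/\Delta)L^2\av{k'|\mathcal O|k}$.

For $x_1<x_2<x_3$, and omitting $L^{-3/2}$,
\be
\psi_k=\frac{\N}{\sqrt6}\sum_{u}e^{i\sum_su_sx_s}\prod_{j<l}\Big(1-\frac{ic}{u_l-u_j}\Big).
\ee
With two atoms at the origin and the third at $-r<0$, this equals $\sqrt{2/3}\,Z(r)$, where $Z(r)=\N\sum_j\alpha_je^{-ik_jr}$. With the third at $+r$, it equals the complex conjugate. Summing over the three pairs gives
\be\label{Mreal}
M=\frac{4c}{\Delta}\int_0^\infty dr\,\frac{dU}{dr}\,\text{Im}\big[Z_{k'}^*(r)Z_k(r)\big].
\ee

Let $\pi(z)=\prod_j(z-k_j)$. Comparing residues shows that
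\be
\sum_j\frac{\alpha_j}{z-k_j}=\frac{1}{ic}\Big[\frac{\pi(z+ic)}{\pi(z)}-1\Big].
\ee
In the center-of-mass frame, the moments $\sum_j\alpha_jk_j^s$ for $s=0,1,2,3$ are therefore
\be\label{moments}
3,\quad 3ic,\quad 2E-c^2,\quad 3icE+3k_1k_2k_3.
\ee
In particular $Z(0)$ is real, so Eq.~\eqref{Mreal} can be integrated by parts without a boundary term. The three-body contact term adds $6g_3\N\N'$. Setting $g=M/6$ gives Eq.~\eqref{gintra}.

For the intertube process, the pair wave function at contact is $\sqrt2\,|p|/\sqrt{p^2+c^2}$. The integral over the third atom gives $-iq\tilde U_{\mathbf b}(q)$. Setting $g_{\mathbf b}=M/2$ gives Eq.~\eqref{ginter}.

\subsection{Check at weak coupling}

Consider second-order perturbation theory about free particles, with total interaction $V(q)=c+\tilde U(q)$ and $\tilde U=2\,\text{Re}F$. Let $q_j=k'_j-k_j$. If atom 1 scatters from atom 2 and then from atom 3, the energy denominator is $q_2(k_1-k_2')=-\Delta/(k_2'-k_3)$. The reciprocal denominators for the two time orders add up to $q_1/\Delta$. Thus
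\be
M=\frac1\Delta\sum\big[q_1V(q_2)V(q_3)+\text{cyclic}\big],
\ee
summed over the six permutations of $k'$. The $c^2$ term vanishes. The cross term is $-(2c/\Delta)\sum_{ij}q_{ij}\tilde U(q_{ij})$, in agreement with Eq.~\eqref{gintra} for $\alpha_i,\N\to1$. Once $\tilde U(0)$ is absorbed in $c$, the term quadratic in the DDI is smaller by a factor $|D|T/c$, up to logarithms.

\subsection{Absence of cancellation}

Choose nonzero $q_1,q_2,q_3$ with zero sum, and set
\be
k_j,\,k_j'=\lambda(q_{j+1}-q_{j+2})\mp q_j/2,
\ee
with cyclic indices. Energy and momentum are conserved for every $\lambda$. As $\lambda\to\infty$, we have $\alpha_j,\N\to1$, while $|\Delta|$ and all $|q_{ij}|$ with $i\ne j$ diverge. Applying the Riemann-Lebesgue lemma to Eq.~\eqref{Mreal} gives
\be
\Delta\,(g-g_3\N\N')\to-\frac c3\sum_jq_j\tilde U(q_j).
\ee

Suppose that $g$ vanishes identically. Then $g_3=0$, and the odd continuous function $q\tilde U(q)$ is additive. It is therefore linear, so $\tilde U$ is constant. Since $U$ is integrable, $U=0$. In every other case, $g$ is nonzero on an open set, and $\Gamma>0$.

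For the DDI, $F(q)$ is analytic at real $q\ne0$; see Eq.~\eqref{Fdip}. With the rapidities ordered, $g$ is analytic on the two connected regions $\Delta\gtrless0$. Exchanging $k$ and $k'$ maps one region to the other and preserves $g$. Hence $g\ne0$ almost everywhere.

\section{Properties of the kinetic equation}\label{app:kinetic}

\subsection{Normalization and initial rate}

By the golden rule, the number of collisions per unit length and time is
\be
\frac{1}{2\pi\sigma^2}\int d^3k\,d^3k'\,\Pi\,|M|^2\,\delta\Big(\sum_jk_j'-\sum_jk_j\Big)\delta(E'-E).
\ee
The symmetry factor is $\sigma=6$ for three atoms in one tube and $\sigma=2$ for the intertube process. The integral over $k'$ reduces to $3^{-1/2}\int d\phi'$. Weighting by $\delta h$ and symmetrizing gives Eq.~\eqref{kinetic}, with a contribution $|M|^2/\sigma^2$ to $w$ from each process.

Write $f=f_T(1+h)$, with $f_T$ Maxwellian. To linear order, $\dot h=-\mathcal Lh$, where
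\be
\av{h_1\mathcal Lh}=\frac{n^2}{2\sqrt3}\av{w\,\delta h_1\,\delta h}.
\ee
The kurtosis mode is the Hermite polynomial $h_4=\text{He}_4(k/\sqrt T)$, with $\av{h_4^2}=24$, and $C(t)=\av{h_4e^{-\mathcal Lt}h_4}/24$. Newton's identities give $\delta h_4=4\Delta\sum_jk_j/T^2$. The total momentum has variance $3T$ and is independent of the relative motion. This yields the first form of Eq.~\eqref{Gamma}.

With $A=(\phi'+\phi)/2$ and $B=(\phi'-\phi)/2$,
\be\label{DeltaAB}
\Delta=-\tfrac12R^3\sin3A\sin3B.
\ee
The energy $E$ is exponentially distributed with mean $T$, so $\av{\Delta^2}=8T^3/9$. This yields the second form.

In a harmonic trap, the oscillation-averaged mode is the Laguerre polynomial $L_2(\epsilon/T)$, where $\epsilon$ is the single-atom energy. It has unit norm, and at each position it equals $h_4/8$ plus collision invariants. Its rate is therefore $24/64=3/8$ of the local rate averaged over the atoms.

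\subsection{Collision invariants and exponential bound}

A collision rotates $(k_1,k_2,k_3)$ about the axis $(1,1,1)$. For a rotation angle $\vartheta$, the matrix entries are $O_j=[1+2\cos(\vartheta+2\pi j/3)]/3$. If $w$ is constant, the Gaussian conditional expectation shows that $\text{He}_s$ is an eigenfunction of $\mathcal L$ for $s\geq1$, with eigenvalue
\be
\sqrt3\,n^2w\Big(1-\int_0^{2\pi}\frac{d\vartheta}{2\pi}\sum_jO_j^s\Big).
\ee
The bracket equals $8/27$ for $s=4$. It is positive for all $s\ge3$, because $\sum_jO_j^2=1$. A square-integrable $h$ with $\delta h=0$ almost everywhere is thus quadratic. For any $w$ that is positive almost everywhere, the spectral theorem then gives $C(t)\to0$.

Now split $\mathcal L=\mathcal L_0+\mathcal L_1$, where $\mathcal L_0$ has the constant kernel $\av w_\Delta$. Then $\mathcal L_0h_4=\Gamma h_4$. For any $h$, $\av{\delta h^2}$ is twice the mean conditional variance of $\sum_jh(k_j)$ at fixed energy and momentum, so $\av{\delta h^2}\le6\av{h^2}$. Also $\av{\delta h_4^2}=\frac{16}{9}\av{h_4^2}$. The Cauchy-Schwarz inequality gives
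\be\label{variance}
\frac{\av{(\mathcal L_1h_4)^2}}{\av{h_4^2}}\le\frac89n^4\big(\av{w^2}_\Delta-\av w_\Delta^2\big).
\ee

The function $C(t)$ is the average of $e^{-\lambda t}$ over a probability distribution of rates $\lambda\ge0$. Its mean is $\Gamma$, and its variance is the left side of Eq.~\eqref{variance}. By the integral form of Taylor's remainder,
\be
\frac{e^{-\lambda t}-e^{-\Gamma t}+t(\lambda-\Gamma)e^{-\Gamma t}}{(\lambda-\Gamma)^2}
\ee
is nonnegative and decreases with $\lambda$. At $\lambda=0$ it is at most $\Gamma^{-2}$. Multiplying by $(\lambda-\Gamma)^2$ and averaging gives Eq.~\eqref{expbound}.

\section{Intratube dipolar rate}\label{app:intra}

Equation~\eqref{Uintra} gives
\begin{align}\label{Fdip}
F(q)&=\frac{D}{2l_\perp^2}\int_0^\infty ds\,\frac{s^2e^{-s^2/2}}{s-iql_\perp}\\
&\simeq\frac{D}{2l_\perp^2}\Big(1+i\sqrt{\tfrac\pi2}\,ql_\perp\Big)+\frac D2q^2\ln(-iq\ell),\nonumber
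\end{align}
where $\ell^2=e^{\gamma_E}l_\perp^2/2$, $\gamma_E$ is Euler's constant, and the error is $O(Dl_\perp q^3)$. By Eq.~\eqref{moments}, $\sum_{ij}\alpha_i\alpha_j'^*q_{ij}^s$ is imaginary for $s=1$, real for $s=2$, and has real part $9\Delta$ for $s=3$. The constant and linear terms of $F$ therefore drop out at every $c$, leaving
\be\label{glow}
\frac{g}{\N\N'}=g_3-\frac{cD}{3\Delta}\text{Re}\sum_{ij}\alpha_i\alpha_j'^*q_{ij}^3\ln(-iq_{ij}\ell).
\ee

The nine momentum transfers factorize. Define $s_a(A)=\sin(A+2\pi a/3)$. Equation~\eqref{circle} gives $q_{ij}=-2Rs_a(A)s_b(B)$, where $(a,b)=(i+j,j-i)$ runs over all pairs modulo 3. Also,
\be
\sum_as_a^3=-\tfrac34\sin3A,\qquad\sum_as_a^5=\tfrac54\sum_as_a^3.
\ee
We will need the two functions
\be
G_\nu(A)=\frac{\sum_as_a^3\,(s_a^2-\frac54)^\nu\ln|2s_a|}{\sum_as_a^3},\qquad\nu=0,1.
\ee

At weak coupling $\alpha_i,\N\to1$, and Eq.~\eqref{glow} becomes
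\be\label{gweak}
g=g_3-3cD\big[\ln(R\ell/2)+G_0(A)+G_0(B)\big].
\ee
At strong coupling $\N\alpha_j\to\pm\sqrt3\,(R/c)\sin(\phi+4\pi j/3)$, with a sign independent of $j$. The product of the initial and final sines is $s_a^2(A)-s_b^2(B)$. Hence
\be\label{gstrong}
|g|=\frac{9|D|R^2}{c}\,|G_1(A)-G_1(B)|.
\ee

By Eq.~\eqref{DeltaAB}, the weight $\Delta^2$ makes $E$, $A$, and $B$ independent. Their densities are proportional to $E^3e^{-E/T}$, $\sin^23A$, and $\sin^23B$. Thus $\av{E^2}_\Delta=20T^2$, and $\ln(E/T)$ has mean $\frac{11}6-\gamma_E$ and variance $\frac{\pi^2}6-\frac{49}{36}$.

For the angular averages, we use $\ln|2\sin x|=-\sum_{j\ge1}\cos(2jx)/j$. The sum over $a$ keeps only harmonics divisible by three, and gives
\begin{align}
G_0&=\frac{11}{12}-\sum_{j}\frac{48}{(j^2-1)(j^2-9)}\frac{\sin jA}{\sin3A},\nonumber\\
G_1&=\text{const}+\sum_{j}\frac{60}{(j^2-1)(j^2-25)}\frac{\sin jA}{\sin3A},
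\end{align}
where $j=9,15,21,\dots$. The ratios of sines are orthonormal under the weight and have zero mean. The variances of $G_0$ and $G_1$ are therefore the sums of the squared coefficients, $v_0=7.05\times10^{-5}$ and $v_1=1.813\times10^{-4}$.

The bracket in Eq.~\eqref{gweak} has mean $\frac12\ln(Tl_\perp^2/6)+\frac{11}4=-\frac12\ln(T_*/T)$. Its variance is
\be
\frac{\pi^2}{24}-\frac{49}{144}+2v_0=0.0711.
\ee
This gives Eq.~\eqref{weak}. Equation~\eqref{gstrong} gives $\av{g^2}_\Delta=5760\,v_1D^2T^2/c^2$, and hence Eq.~\eqref{strong}.

\section{Virtual transverse excitations}\label{app:transverse}

At second order, one atom is transversely excited by a second and returned to the ground state by a third. There are six such sequences. At low energy,
\be
g_3=-6\sum_{\nu\ne0}|\av{\nu|\Phi|0}|^2/\epsilon_\nu,
\ee
where $\epsilon_\nu$ is the excitation energy and $\Phi$ is the axially integrated potential of a ground-state atom. Setting $l_\perp=1$, its transverse Fourier transform is
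\be
\tilde\Phi(\mathbf k)=2\pi\big(c+r_d\sin^2\theta\cos2\varphi_{\mathbf k}\big)e^{-k^2/4}.
\ee

The imaginary-time autocorrelation of $\Phi$ in the oscillator ground state is
\be
\int\frac{d^2k\,d^2k'}{(2\pi)^4}\tilde\Phi(\mathbf k)\tilde\Phi(\mathbf k')\,e^{-(k^2+k'^2)/4+e^{-\tau}\mathbf k\cdot\mathbf k'/2}.
\ee
The angular integrals give the Bessel functions $I_0$ and $I_2$. Integrating their power series term by term yields
\be
\sum_{j\ge0}4^{-j}e^{-2j\tau}\Big[c^2+\frac{j}{2(j+1)}r_d^2\sin^4\theta\Big].
\ee
Dropping the $j=0$ term, integrating over $\tau>0$, and multiplying by $-6$ gives Eq.~\eqref{g3}.

\section{Intertube dipolar rate}\label{app:inter}

Introduce $\xi=p/\sqrt2$ and $\eta=(2k_3-k_1-k_2)/\sqrt6$, so that $E=(\xi^2+\eta^2)/2$ and $\eta'-\eta=\sqrt{3/2}\,q$. The average in Eq.~\eqref{Gamma} has the measure
\be
\frac{e^{-E/T}}{4\pi^2T}\,\delta(E'-E)\,d\xi\,d\eta\,d\xi'd\eta'.
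\ee
Integrating over $(\eta+\eta')/2$ leaves $dq\,dp\,dp'/(8\pi^2T|q|)$ times the exponential in Eq.~\eqref{Lambda}. Inserting Eq.~\eqref{ginter} gives Eq.~\eqref{inter}.

To obtain Eq.~\eqref{K0}, replace the rational factor in Eq.~\eqref{Lambda} by its upper bound, one. The integral over $p+p'$ is Gaussian. Substituting $p-p'=\sqrt3\,|q|\sinh y$ then gives
\be
e^{-2z}\int_{-\infty}^\infty dy\,e^{-2z\sinh^2y}=e^{-z}K_0(z).
\ee

The DDI is $-r_d(\hat{\mathbf e}\cdot\nabla)^2r^{-1}$, where $\hat{\mathbf e}$ is the dipole direction. The axial Fourier transform of $r^{-1}$ is $2K_0(|q|b)$. Taking the derivatives and using the fourfold symmetry of the array gives
\begin{align}
S(q)=r_d^2q^4\sum_{\mathbf b}\big[&(1-3\cos^2\theta)^2K_0^2+2\sin^22\theta\,K_1^2\nonumber\\
&+\sin^4\theta\cos^22\chi_{\mathbf b}\,K_2^2\big].
\end{align}
The Bessel functions have argument $|q|b$, and $\chi_{\mathbf b}$ is the azimuth of $\mathbf b$ measured from the dipoles.

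The maxima of $y^6K_\nu^2(y)$ for $\nu=0,1,2$ are below $1$, $1.35$, and $4.2$. With $x=\sin^2\theta$, each tube therefore contributes at most
\be
(4-1.2x+2.4x^2)\,r_d^2/b^6\le5.2\,r_d^2/b^6
\ee
to $q^2S(q)$. The lattice sum is $\sum_{\mathbf b\neq0}(a/b)^6=4.66$, so $q^2S(q)<25r_d^2/a^6$. By Eq.~\eqref{ginter}, $\Delta^2\sum_{\mathbf b}|g_{\mathbf b}|^2\le c^2q^2S(q)$. Inserting this in Eq.~\eqref{Gamma} proves Eq.~\eqref{bound}.

\end{document}
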